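# Dependent choice in modified realizability subtoposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajikawa, Kaku, Kihara and Nakata separated the hierarchies $\mathbf{WLEM}_n$, $\mathbf{LLPO}_n$ and $\mathbf{MP}^\vee_n$ in subtoposes of the modified realizability topos. They left open the task of separating the Markov hierarchy by realizability models of dependent choice. We determine exactly which combinations of levels occur in a subtopos, and which occur together with dependent choice. In the latter case, a single model satisfies every principle among $\mathbf{CT}_0$, $\mathbf{wCT}_0$, $\mathbf{CT}_0^{\rm maj}$ and $\mathbf{IP}$ that is compatible with the given levels. We also answer their two questions on the effective and Lifschitz toposes negatively.

## 1. Introduction

### 1.1. Summary

An oracle determines a Lawvere–Tierney topology on a realizability topos, and hence a model of constructive mathematics. This idea goes back to Hyland [Hyl], and was made concrete by Lee–van Oosten [LvO] and Kihara [Kih23]. Kajikawa–Kaku–Kihara–Nakata [KKKN] carried it over to Grayson's modified realizability topos $\mathrm{Mod}$. Their main theorem separates the hierarchies in the following figure:

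$$\begin{array}{ccccc}
\mathbf{LEM}&\to&\mathbf{LPO}&\to&\mathbf{MP}\\
\downarrow&&\downarrow&&\downarrow\\
\mathbf{WLEM}_n&\to&\mathbf{LLPO}_n&\to&\mathbf{MP}^\vee_n\\
\downarrow&&\downarrow&&\downarrow\\
\mathbf{WLEM}_\omega&\to&\mathbf{LLPO}_\omega&\to&\mathbf{MP}^\vee_\omega
\end{array}$$

We have added $\mathbf{LPO}$, so that the top row can serve as level $1$ of each hierarchy.

Hendtlass–Lubarsky [HL] had obtained separations in Kripke and topological models, with dependent choice $\mathbf{DC}$. Realizability models, such as those of Rathjen–Swan [RS] and [KKKN], offer forms of Church's thesis instead. However, they rely on multi-valued oracles, which tend to refute countable choice [CAT, Kih20]. Separating the Markov hierarchy by realizability models of $\mathbf{DC}$ is the first goal listed in [KKKN, §8].

Order the levels by $1<2<\dots<\omega<\infty$. The **profile** of a nondegenerate topos is the triple $(w,l,m)$ of least levels at which $\mathbf{WLEM}_w$, $\mathbf{LLPO}_l$ and $\mathbf{MP}^\vee_m$ hold. The value $\infty$ means that no level holds. We write $\mathbf{AC}_{\mathbb N,\mathbb N}$ for choice from numbers to numbers. The other principles are defined in Section 5.

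**Theorem 1.1.**

1. *The profiles of nondegenerate subtoposes of $\mathrm{Mod}$ are exactly the triples satisfying*
$$m\le l\le w,\qquad l=w<\omega\implies m=l.\tag{$*$}$$
2. *Such a triple is the profile of a subtopos satisfying $\mathbf{DC}$ if and only if $w\in\{1,2,\infty\}$. The same holds with $\mathbf{AC}_{\mathbb N,\mathbb N}$ in place of $\mathbf{DC}$.*
3. *For each triple in (2), one subtopos with that profile satisfies $\mathbf{DC}$ and every principle below whose condition is met. Conversely, in any nondegenerate topos satisfying $\mathbf{AC}_{\mathbb N,\mathbb N}$, each principle implies its condition.*

| Principle | Condition |
|---|---|
| $\mathbf{CT}_0$, $\mathbf{CT}_0!$ | $l=\infty$ and $m\in\{1,\infty\}$ |
| $\mathbf{wCT}_0$, $\mathbf{wCT}_0!$ | $l=\infty$ |
| $\mathbf{CT}_0^{\rm maj}$ | $l\ne1$ |
| $\mathbf{IP}$ | $m=l$ |

For example, for $2\le n<\omega$, each of the following holds in a subtopos together with $\mathbf{DC}+\mathbf{CT}_0^{\rm maj}$:

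- $\mathbf{MP}^\vee_{n+1}+\neg\mathbf{MP}^\vee_n+\mathbf{wCT}_0$;
- $\mathbf{LLPO}_{n+1}+\neg\mathbf{MP}^\vee_n+\mathbf{IP}$;
- $\mathbf{MP}+\mathbf{LLPO}_{n+1}+\neg\mathbf{LLPO}_n$.

*Remark.* This settles the status of choice for all twelve items of [KKKN, Theorem 1.1].

- Items (1), (3), (4), (9) and (12) hold with $\mathbf{DC}$. In (12), $\mathbf{MP}_{\rm PR}$ can be strengthened to $\mathbf{MP}$.
- Items (2), (5), (6) and (7) hold with $\mathbf{DC}$ once the conjunct $\mathbf{CT}_0!$ or $\mathbf{wCT}_0!$ is removed. Under countable choice, that conjunct contradicts the others.
- The separations in (8), (10) and (11) hold in no nondegenerate subtopos with countable choice.

The proof has three main ingredients.

**A.** With choice, $\mathbf{LLPO}_n$ creates noncomputable sequences, which are new instances of $\mathbf{LLPO}_n$. The oracle must therefore answer questions about itself. Potential realizers make this self-reference well-founded (Section 3.2).

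**B.** Cohen–Abreu Faro–Tate [CAT] showed that determinism gives countable choice, and that state can restore it to nondeterministic computation. A Lawvere–Tierney topology has no mutable state. We use a fixed memory, together with a query that returns the address of a stored infinite run (Section 3.3). This query is modelled on the infinite loop operator [Bra].

**C.** If $\mathbf{WLEM}_2$ fails in a subtopos, then only countably many sequences have codes. Choice and $\mathbf{WLEM}_\omega$ would diagonalize against them (Section 5.3).

### 1.2. Contents

Section 2 introduces oracles and computation trees. Section 3 constructs the separating oracles by computability theory alone. Section 4 recalls the associated subtoposes. Section 5 passes from oracles to logical principles and proves the main theorem. The metatheory is ZFC.

## 2. Many-Query Computability

### 2.1. Computation trees

Write $e\cdot x=\varphi_e(x)$. Choose the numbering and the pairing so that $0\cdot x=0$ and $\langle0,0\rangle=0$. We identify $n$ with $\{k:k<n\}$.

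**Definition 2.1.** An **oracle** $F$ consists of a set $Q\subseteq\omega$ of queries and, for each $q\in Q$:

- a set $P_q\subseteq\omega$ of **potential answers**, with $0\in P_q$;
- a possibly empty family $\mathcal F_q$ of nonempty subsets of $P_q$.

It is **total** if no $\mathcal F_q$ is empty. It is **single-valued** if every member of every $\mathcal F_q$ is a singleton.

These are the potted bilayer problems of [KKKN], except that the potential codomain may vary with the query.

**Definition 2.2.** The **trees over $Q$** form the least set of numbers containing

- every leaf $\langle0,a\rangle$, whose **label** is $a$;
- every $\langle1,\langle q,k\rangle\rangle$ such that $q\in Q$ and $k\cdot y$ is a tree for all $y\in P_q$.

An **actual subtree** contains the root and, at each of its nodes with query $q$, continues along exactly the answers in some member of $\mathcal F_q$. A tree **wins** $A\subseteq\omega$ if it has an actual subtree all of whose labels lie in $A$.

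Trees are well-founded, so every actual subtree has a leaf. Relabelling leaves and grafting trees onto leaves are computable operations, by the recursion theorem.

### 2.2. Choice problems

**Definition 2.3.** A partial sequence $\beta$ **reports $k$ at time $s$** if $\beta(s)=k+1$ and $\beta(s')=0$ for all $s'<s$.

For $2\le n\le\omega$, an **$n$-solution** of $\beta$ is a number $y<n$ that $\beta$ does not report. A **$1$-solution** is a number $y$ such that $\beta$ makes no report at a time other than $y$.

**Definition 2.4.** Fix an oracle. A number $a$ is a **potential code** if every $a\cdot s$ is a tree. It is a **code of** $\beta\in\omega^\omega$ if every $a\cdot s$ wins $\{\beta(s)\}$.

- A number $r$ **solves $\mathsf{LLPO}_n$** if $r\cdot a$ is a tree for every potential code $a$, and wins the set of $n$-solutions of $\beta$ whenever $a$ is a code of $\beta$.
- It **solves $\mathsf{MP}_n$** if the same holds, with winning required only when $\beta$ is not the zero sequence $\mathbf0$.
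- For $n\ge2$, a tree **solves $\mathsf{WLEM}_n$** if it wins $n\setminus\{i\}$ for every $i<n$.

**Observation 2.5.** *If each $\mathcal F_q$ has at most one member, then $\mathsf{WLEM}_\omega$ is not solvable.*

*Proof.* A tree has at most one actual subtree. If $i$ is one of its labels, the tree does not win $\omega\setminus\{i\}$. ∎

## 3. Computability (Separations)

### 3.1. A compactness lemma

Fix $1\le n<\omega$. For $k<n$, put $\gamma_{k,s}=0^s(k+1)0^\omega$. Then
$$\text{no }y<s\text{ is an $n$-solution of all of }\gamma_{0,s},\dots,\gamma_{n-1,s}.\tag{1}$$
The next lemma adapts the familiar discontinuity argument based on (1).

**Lemma 3.1.** *Let $J$ be a countable strict partial order. For $u\in J$, let $\varepsilon_u(\gamma,v)$ be a continuous $\omega$-valued function on an open subset of $(n+1)^\omega\times(n+1)^J$. Assume that its definedness and value depend only on $\gamma$ and on $v$ below $u$. Put*
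$$C=\{(\gamma,v):\text{there is no }u\text{ with }\varepsilon_u(\gamma,v)=v(u)\}.$$
*Then $C$ contains a point $(\mathbf0,v)$ with the following property. For every neighbourhood $U$ of it, there are arbitrarily large $s$ and some $v'$ such that $(\gamma_{k,s},v')\in C\cap U$ for all $k<n$.*

*Proof.* Fix $s$. We seek $v_s$ such that each $v_s(u)$ avoids the at most $n$ values $\varepsilon_u(\gamma_{k,s},v_s)$, $k<n$. These conditions are closed. Finitely many of them can be met by setting all other coordinates to $0$ and then choosing the relevant coordinates in increasing order. So $v_s$ exists by compactness. Let $v$ be a cluster point of $(v_s)$. Since $C$ is closed, $(\mathbf0,v)\in C$. ∎

### 3.2. Self-referential oracles

**Theorem 3.2.** *Let $(w,l,m)$ satisfy $(*)$, with $w\ge3$ and $l\le\omega$. There is an oracle whose least solvable levels of $\mathsf{WLEM}$, $\mathsf{LLPO}$ and $\mathsf{MP}$ are $w$, $l$ and $m$. Moreover:*

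- *if $m=l$, it is total;*
- *if $w=\infty$, it is single-valued;*
- *if $w=\infty$ and $m\ge2$, each $P_q$ is a finite set that can be computed from $q$.*

*Proof. Queries.* There are four kinds.

| Query | Potential answers |
|---|---|
| $\mathsf K(c,s)$ | $\{0,\dots,c\}$ |
| $\mathsf L(a)$ | $\min(l,a+2)$ if $l\ge2$; $\omega$ if $l=1$ |
| $\mathsf M(a)$, present only if $m<l$ | $\min(m,a+2)$ if $m\ge2$; $\omega$ if $m=1$ |
| $\mathsf W$, present only if $w\le\omega$ | $w$ |

Call $c$ the **key** of $\mathsf K(c,s)$. For a set $I$ of keys, let $Q_I$ be the least set that contains $\mathsf W$, contains $\mathsf K(c,s)$ for $c\in I$, and contains $\mathsf L(a),\mathsf M(a)$ whenever all $a\cdot s$ are trees over $Q_I$.

Place the queries occurring in these trees below $\mathsf L(a)$ and $\mathsf M(a)$. This generates a well-founded order $\prec$ on $Q_\omega$. A query of $Q_\omega$ belongs to $Q_I$ exactly when all keys at or below it belong to $I$. Hence:

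(†) If a number is not in $Q_I$, or is not a tree over $Q_I$, then banning at most one key outside $I$ keeps this true when $I$ grows.

*Answers.* Put $\mathcal F_{\mathsf W}=\{w\setminus\{i\}:i<w\}$. The other queries are answered by a partial function $f$ with $f(q)\in P_q$. We put $\mathcal F_q=\{\{f(q)\}\}$ if $f(q)$ is defined, and $\mathcal F_q=\emptyset$ otherwise.

Define the partial **value** of a tree recursively:

- A leaf has its label as value.
- A $\mathsf W$-node has value $y$ if at least two of its children $0,1,2$ have value $y$.
- Any other node, with query $q$, has the value of its child $f(q)$.

A defined value depends on finitely many values of $f$. Since $w\ge3$, a tree that wins $\{y\}$ has value $y$. Let $\beta_a^f(s)$ be the value of $a\cdot s$.

Call $f$ **admissible** if it is defined on all $\mathsf K$- and $\mathsf L$-queries and, whenever $\beta_a^f$ makes a report, $f(\mathsf L(a))$ is an $l$-solution and $f(\mathsf M(a))$ is defined and is an $m$-solution. By $\prec$-recursion, an admissible function on a downward closed set of queries extends to any larger such set, without change on the old queries.

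For admissible $f$, asking $\mathsf L(a)$ solves $\mathsf{LLPO}_l$. Asking $\mathsf M(a)$, or $\mathsf L(a)$ if $m=l$, solves $\mathsf{MP}_m$. Asking $\mathsf W$ solves $\mathsf{WLEM}_w$. For finite $n<w$, any $n$ actual subtrees of a tree have a common leaf, so $\mathsf{WLEM}_n$ is not solvable. If $w=\infty$, Observation 2.5 applies.

*Construction.* List the pairs $(r,n)$ with $1\le n<l$. We must prevent $r$ from solving $\mathsf{MP}_n$ if $n<m$, and from solving $\mathsf{LLPO}_n$ if $m\le n$. At each stage we have a finite $I$, finitely many banned keys, and an admissible $f$ on $Q_I$.

To treat $(r,n)$, first use (†) to ensure that no further $\mathsf L(a)$ or $\mathsf M(a)$ with $a<n$ ever becomes a query. Choose an unused, unbanned key $c\ge n$, and put $I'=I\cup\{c\}$. Let $a_c\cdot s$ be the tree that asks $\mathsf K(c,s)$ and returns the answer.

If $t=r\cdot a_c$ is undefined or is not a tree over $Q_{I'}$, preserve this by (†) and extend $f$ admissibly. Then $r$ is defeated.

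Otherwise, let $J$ consist of the $\mathsf L$-queries in $Q_{I'}\setminus Q_I$, together with the $\mathsf M$-queries there if $n<m$. Every $q\in J$ has $n+1\subseteq P_q$. For $\gamma\in(n+1)^\omega$ and $v\in(n+1)^J$, extend $f$ to $f^{\gamma,v}$ on $Q_{I'}$ by recursion:

- answer $\mathsf K(c,s)$ by $\gamma(s)$, and $q\in J$ by $v(q)$;
- answer any remaining new $\mathsf M(a)$ by the least $m$-solution if its sequence makes a report, and leave it unanswered otherwise.

Each defined answer depends on finitely many coordinates of $(\gamma,v)$. For $q\in J$, let $\varepsilon_q(\gamma,v)$ be the number reported by the sequence of $q$. Lemma 3.1 applies, and $f^{\gamma,v}$ is admissible for $(\gamma,v)\in C$.

We claim that for some $(\gamma,v)\in C$, with $\gamma\ne\mathbf0$ if $n<m$, the tree $t$ does not win the $n$-solutions of $\gamma$ under $f^{\gamma,v}$. Adopting this $f^{\gamma,v}$ defeats $r$ permanently, since $a_c$ is a code of $\gamma$ and $t$ only asks queries in $Q_{I'}$.

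*Verification.* Suppose the claim is false, and take $(\mathbf0,v)$ from Lemma 3.1. Prune $t$ to a tree $t'$ by keeping $n+1$ children at each $\mathsf W$-node and following $f^{\mathbf0,v}$ at other nodes. Stop at an unanswered query.

- If $n<m$, then $n+1\le w$, so this is possible. It can stop only at old queries, which are unanswered under every $f^{\gamma,v'}$.
- If $m\le n$, then $m<l$, so $(*)$ gives $n+2\le w$. By supposition, $t$ has an actual subtree under $f^{\mathbf0,v}$. Choose $t'$ inside it, so that no stop occurs.

By König's lemma, $t'$ is finite. Lemma 3.1 gives $v'$ and an $s$ greater than all labels of $t'$, such that each $(\gamma_{k,s},v')$ lies in $C$ and gives the same answers on $t'$ as $(\mathbf0,v)$.

For each $k<n$, choose an actual subtree that wins the $n$-solutions of $\gamma_{k,s}$ under these answers. Together, these subtrees omit at most $n$ children of a $\mathsf W$-node. They therefore have a common branch in $t'$. It cannot end at an unanswered query, so it ends at a leaf. The label of this leaf contradicts (1).

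Finally, let $I$ be the set of all keys used, and extend the union of the functions $f$ admissibly to $Q_I$. The three additional assertions follow from the definitions. ∎

### 3.3. Oracles with loops

An **address** is a nonempty finite sequence of numbers, and its first entry is its **column**. We code addresses bijectively by numbers. A **memory** is a partial function $f$ from addresses to $\omega$. A computation $\varphi^f_e$ diverges if it reads an undefined cell.

We use two settings. Setting I has a parameter $2\le l\le\omega$, and Setting II has a parameter $2\le m\le\omega$. Their **basic queries** are as follows.

| Setting | Query | Legal if | Correct answers | Replay at $p$ |
|---|---|---|---|---|
| I | $\mathsf S(e)$ | $\varphi_e^f(0)$ is defined | $\varphi_e^f(0)$ | $\varphi_e^f(0)$ |
| I | $\mathsf L(e)$ | $\varphi_e^f$ is total | its $l$-solutions | $\pi_0f(p)$ |
| I | $\mathsf B(e)$ | $\varphi_e^f$ is total | indices of its total computable majorants | $\pi_1f(p)$ |
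| II | $\mathsf R(p')$ | $f(p')$ is defined | $f(p')$ | $f(p')$ |
| II | $\mathsf M(e)$ | $\varphi_e$ makes a report | its $m$-solutions | $f(p)$ |

An illegal basic query has no correct answer. Call $\mathsf S$ and $\mathsf R$ **deterministic**. In Setting I, reading a cell is an instance of $\mathsf S$.

**Definition 3.3.** Let $Q$ be the least set that contains the basic queries, and contains the **loop** $\mathsf T(a)$ whenever $a\cdot\sigma\in Q$ for all $\sigma\in\omega^{<\omega}$. The set $Q$ and its inductive rank do not depend on $f$.

The replay of $\mathsf T(a)$ at $p$ is $p$. The following notions are defined by recursion on rank.

- A sequence $\sigma$ is a **correct history** if each $\sigma(i)$ is a correct answer to $a\cdot(\sigma{\restriction}i)$.
- The loop is **legal** if $a\cdot\sigma$ is legal for every correct history $\sigma$.
- An address $p$ is a **correct answer** to the loop if the recursion
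$$y_i=\text{the replay of }a\cdot\langle y_0,\dots,y_{i-1}\rangle\text{ at }p^\frown i$$
defines an infinite sequence whose initial segments are correct histories.

A memory is **saturated** if every legal query has a correct answer. Its **loop oracle** has $P_q=\omega$ for all $q$. If $q$ is legal, the only member of $\mathcal F_q$ is the set of correct answers. Otherwise $\mathcal F_q=\emptyset$.

By induction on rank, correct answers stay correct when the memory is extended.

A **process** runs infinitely many trees in succession, computing each from the labels reached in the earlier ones. We require these computations to yield trees whatever answers are given. After each tree, the process asks a fixed basic query that is legal for every memory. Its next query is then a total computable function of the past answers, so it defines a loop.

For an address $p$, let $t_i^p$ be the tree that simulates the first $i$ trees of the process and returns their labels. It obtains the $k$th answer by replay at $p^\frown k$, so it asks only deterministic queries. It is computed uniformly from $p$, $i$ and the process.

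**Lemma 3.4.** *Let $f$ be saturated. Suppose every tree that a process reaches on correct answers has an actual subtree. Then its loop is legal. For each correct answer $p$, there is one run with correct answers such that every $t_i^p$ wins the singleton consisting of the first $i$ labels of that run.*

*Proof.* An actual subtree contains every branch of correct answers, and asks only legal queries. This gives legality. The required run is the sequence $(y_i)$ of Definition 3.3. ∎

We will use two special cases.

**(L1)** Given a potential code $a$, consider the process $a\cdot0,a\cdot1,\dots$. From $a$ and any $p$, compute an index $e$ that evaluates the trees $t_i^p$ using $f$. If $a$ is a code of $\beta$, then the loop is legal, and $\varphi_e^f=\beta$ for every correct $p$.

**(L2)** The *loop of a tree* $t$ is the loop of the process that runs $t$ and then only leaves. If this loop is illegal, or if a run with correct answers leads $t$ to a label outside $A$, then $t$ does not win $A$.

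*Sessions.* We will saturate a memory one query at a time. Say that $u'$ is **left of** $u$ if they differ at some common position and $u'$ is smaller at the first such position. Let $g$ be a memory defined on all of column $c$. For $u$ in that column, obtain $g_u$ from $g$ by erasing the cells of column $c$ that are not left of $u$.

The **session** of $q\in Q$ assigns queries $q(u)$ and answers $y(u)$ to some addresses:

- $q(\langle c\rangle)=q$.
- $y(u)$ is the replay of $q(u)$ at $u$. It is evaluated in $g_u$ if $q(u)$ is deterministic, and in $g$ otherwise.
- If $q(u)=\mathsf T(a)$, then $q(u^\frown i)=a\cdot\langle y(u^\frown0),\dots,y(u^\frown(i-1))\rangle$, provided these answers are defined.

Call $u$ **live** if $q(u)$ is defined. Computing $q(u)$ uses only $g_u$. Ranks decrease along extensions, so the live addresses form a well-founded tree. Call $u$ **bad** if $q(u)$ is a basic query that is illegal for $g_u$.

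**Lemma 3.5.** *Either let $h=g$ and call every address of column $c$ early, or let $h=g_{u^*}$ for a bad $u^*$ and call the addresses left of $u^*$ early. Suppose that $y(u)$ is correct for $g_u$ at every early address with a basic query. Let $f\supseteq h$.*

1. *In the first case, $y(u)$ is correct for $f$ at every live $u$. In particular, $q$ has a correct answer.*
2. *In the second case, if $q(u^*)$ is illegal for $f$, then so is $q$.*

*Proof.* Extensions of early addresses are early. Induction on the live tree shows that, for every early live $u$, the number $y(u)$ is the replay of $q(u)$ in $f$ and is correct for $f$. This proves (1). For (2), the left siblings of each prefix of $u^*$ form a correct history. Illegality therefore passes from $u^*$ to the root. ∎

### 3.4. Unbounded search with computable bounds

The next construction combines sessions with the forcing used for the hyperimmune-free basis theorem [JS].

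**Theorem 3.6.** *In Setting I, there is a saturated memory whose oracle solves $\mathsf{MP}_1$ and $\mathsf{LLPO}_l$, but not $\mathsf{LLPO}_n$ for any $n<l$.*

*Proof.* For every saturated memory, the positive assertions follow from (L1), followed by one $\mathsf S$- or $\mathsf L$-query.

*Construction.* A condition consists of a number $N$ and a nonempty, computably bounded $\Pi^0_1$ class $P$ of memories. These memories have a common decidable domain within the columns below $N$. The condition requires the restriction of the final memory to those columns to belong to $P$. We build successively stronger conditions, and obtain the final memory by compactness.

There are two kinds of requirement.

- To saturate $q\in Q$, put $n=1$.
- To prevent $r$ from solving $\mathsf{LLPO}_n$, where $1\le n<l$, let $a\cdot s$ be the tree that reads cell $\langle N,s\rangle$. If $t=r\cdot a$ is not a tree, there is nothing to do. Otherwise, let $q$ be its loop.

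Consider memories $g$ that consist of:

- a member of $P$;
- a sequence $\gamma\in(n+1)^\omega$, stored in the cells $\langle N,s\rangle$;
- a value $\langle v(u),b(u)\rangle$ at each address $u$ of column $N+1$, where $v(u)\le n$.

Here $b$ is a total computable function, specified below. Run the session of $q$ in column $N+1$. If $q(u)=\mathsf L(e)$, let $\varepsilon_u$ be the number reported by $\varphi_e^{g_u}$, if any. Let $P'$ be the $\Pi^0_1$ class of those $g$ for which $\varepsilon_u=v(u)$ never occurs. For each fixed member of $P$, Lemma 3.1 applies with the order "left of". In particular, $P'\ne\emptyset$.

On input $x$, the program $b(u)$ searches for a finite clopen cover of $P'$ such that, on each piece, finite computations show one of the following:

- $u$ carries a query of a kind other than $\mathsf B$, or properly extends an address with a basic query;
- $q(u)=\mathsf B(e)$ and $\varphi_e^{g_u}(x)$ converges.

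It returns the largest value obtained, or $0$ if there is none. The recursion theorem resolves the mutual reference between $b$ and $P'$. The function $b$ is total because it only writes programs.

Call $u$ **unsafe** if it is bad for some $g\in P'$. Suppose no address left of $u$ is unsafe. Then, for every $g\in P'$, the session either computes $q(u)$ or finds a basic query at a proper prefix of $u$. By compactness, $q(u)$ takes finitely many values on $P'$.

Suppose also that $u$ is not unsafe. Then $y(u)$ is correct for $g_u$ whenever $q(u)$ is basic. For $\mathsf S$ this is immediate. For $\mathsf L$ it follows from the definition of $P'$ and $n<l$. For $\mathsf B$, compactness shows that the search above always succeeds.

*Case 1: some address is unsafe.* There is an unsafe $u^*$ with no unsafe address to its left. To find it, start at the root. While the current address is not unsafe, pass to its least child having an unsafe extension. No visited address has an unsafe address to its left. So the maximum rank of $q(u)$ over $P'$ exists at each step, and it strictly decreases. The search therefore stops.

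Choose $g\in P'$ for which $u^*$ is bad. This is witnessed by a divergent computation $\varphi_e^{g_{u^*}}(x)$. Shrink $P'$ to a nonempty $\Pi^0_1$ class on which $q(u^*)$ is constant and this computation fails in the same way. That is, it either reads the same undefined cell, or runs forever while reading only defined cells.

The new class $P$ consists of the corresponding restrictions $g_{u^*}$. It is $\Pi^0_1$ by effective compactness. Raise $N$ above the two new columns and above the column of the undefined cell, if there is one. By Lemma 3.5(2), $q$ is illegal in the final memory. This meets either kind of requirement, by (L2).

*Case 2: no address is unsafe.* Adopt $(N+2,P')$. By Lemma 3.5(1), $q$ has a correct answer in the final memory.

If $q$ is the loop of $t$, let $o(g)$ be the label that $t$ reaches in the session. This is locally constant on $P'$. Fix a member of the old class $P$, and apply Lemma 3.1 in a neighbourhood on which $o$ is constant. By (1), there is $g\in P'$ whose sequence is some $\gamma_{k,s}$ and for which $o(g)$ is not an $n$-solution. Restrict to a clopen neighbourhood of $g$ that fixes the report and $o$. By (L2), $r$ is defeated. ∎

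### 3.5. A computable memory

We use the following fact [CH, Proposition 2.9], as in [KKKN, §5]. If the leaves of a finite full $(n+1)$-branching tree receive $n$ colours, then some subtree with two children at every internal node has all its leaves of one colour. It follows by applying the pigeonhole principle from the leaves to the root.

**Theorem 3.7.** *In Setting II, there is a saturated memory $f$ such that*
$$f(p)=\varphi_c(p)\le c\quad\text{for every defined cell $p$ of column $c$}.\tag{2}$$
*Its oracle solves $\mathsf{MP}_m$, but not $\mathsf{MP}_n$ for any $n<m$.*

*Proof.* By (2), the index in (L1) can be converted to an ordinary index of $\beta$. One $\mathsf M$-query then solves $\mathsf{MP}_m$.

At each stage we have a threshold $N$ and a memory $f_0$ satisfying (2), with decidable domain within the columns below $N$. Those columns will not change again. We describe a program uniformly in a column $c$, and use the recursion theorem to choose $c\ge\max(N,n)$ that is an index of this program. For a function $v$ from column $c$ to $n+1$, sessions are run in $g=f_0\cup v$.

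*Preparation.* To saturate $q$, put $n=1$ and $K=\emptyset$.

To prevent $r$ from solving $\mathsf{MP}_n$, where $1\le n<m$, perform the steps below. By a further use of the recursion theorem, they may refer to the total sequence $\gamma$ that remains $0$ until step 4 makes it report.

1. Compute $t=r\cdot a$, where $a\cdot s=\langle0,\gamma(s)\rangle$. Let $q$ be the loop of $t$.
2. Let $o(v)$ be the label that $t$ reaches in the session, or $0$ if an undefined answer occurs first. Search for a finite set $K$ of addresses such that $v{\restriction}K$ always determines the computation of $o(v)$.
3. Order $K$ lexicographically, with prefixes first. Colour assignments on $K$ by $\min(o,n-1)$. Find a two-branching subtree $U$ whose leaves have one colour $k$.
4. Make $\gamma$ report $k$ at a time greater than every value of $o$.

If $t$ is undefined or is not a tree, then $r$ is already defeated and we add nothing. Otherwise $o$ is a total computable functional, because $t$ is well-founded and the domains of the $g_u$ are decidable. The preparation then terminates by compactness. Thus $\gamma\ne\mathbf0$, and $o(v)$ is not an $n$-solution of $\gamma$ whenever $v$ follows $U$.

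*Construction.* Two values are **allowed** at each address $u$. If $u\in K$ and the earlier values of $v$ on $K$ follow $U$, they are the two values prescribed by $U$. Otherwise they are $0$ and $1$. Define $\rho_u(v)$ as follows.

- Compute the queries at the prefixes of $u$, stopping at $u$ or at the first basic query.
- If $q(u)=\mathsf M(e)$, wait for $\varphi_e$ to report, and return the least allowed value different from the report.
- Otherwise, return the least allowed value.

The program $\varphi_c(u)$ computes $\rho_u$, obtaining values of $v$ by recursive calls to $\varphi_c$.

*Verification.* Each $\rho_u$ consults only lexicographically earlier addresses. As in Lemma 3.1, compactness gives a total $v$ such that every $v(u)$ is allowed, and equals $\rho_u(v)$ whenever the latter converges.

The lexicographic order well-orders the well-founded tree of live addresses for this $v$. Let $u^*$ be the first bad address, if there is one. We show that $\varphi_c(u)=v(u)$ for every $u$ before $u^*$, or for every $u$ if none is bad.

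For these $u$, the computation $\rho_u(v)$ converges. It is enough to show that the relation "$\rho_u(v)$ consults $u'$" is well-founded. Let $\hat u$ be the longest live prefix of $u$. A consultation either goes from one member of $K$ to an earlier one, or goes to an address left of $\hat u$. An infinite chain of consultations is strictly decreasing, so it meets $K$ only finitely often. After that, the live addresses $\hat u$ strictly decrease, which is impossible.

At early addresses, the answers to basic queries are correct, by the definition of $\rho$ and $n<m$. So Lemma 3.5 applies.

- If $u^*$ exists, adopt $g_{u^*}$ and raise $N$ above $c$. If $q(u^*)$ reads an undefined cell, also raise $N$ above its column. If $q(u^*)$ is an $\mathsf M$-query, its illegality does not depend on the memory. In both cases, $q$ is permanently illegal.
- Otherwise, adopt $g$ and raise $N$ above $c$. Then $q$ has a correct answer. If $q$ is the loop of $t$, a run with correct answers reaches the non-solution $o(v)$.

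By (L2), the requirement is met. The new memory has decidable domain and satisfies (2). Let $f$ be the union over all stages. ∎

## 4. Lawvere–Tierney Modality

We recall the semantics from [vO97], [vO08, Chapter 2] and [KKKN, §6]. A truth value of the Grayson tripos is a pair $A=(A_-,A_+)$ with $A_-\subseteq A_+\subseteq\omega$ and $0\in A_+$. The two sets consist of the **actual** and **potential** realizers. Products, sums, unions and intersections are formed componentwise. A potential realizer of $A\to B$ maps $A_+$ into $B_+$. An actual one also maps $A_-$ into $B_-$.

Every subtopos is given by a **modality**: a map $j$ on truth values with uniform realizers of
$$(A\to B)\to(jA\to jB),\qquad A\to jA,\qquad jjA\to jA.$$
In the subtopos, implication is interpreted by $A\to jB$. The quantifiers over an object $(X,\approx)$ are interpreted by
$$\bigcap_x\big((x\approx x)\to jA(x)\big),\qquad\bigcup_x\,(x\approx x)\times A(x).$$
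If the subtopos is nondegenerate, then $jA$ has an actual realizer exactly when $A$ does. If $A$ has none, then $0$ realizes $\neg A$. Thus a sentence that fails has a true negation.

For an oracle $F$, let $j_F(A)_+$ be the set of trees with all labels in $A_+$. Let $j_F(A)_-$ consist of those among them that win $A_-$. Relabelling, forming a leaf and grafting realize the three laws above; compare [KKKN, §6.2] and [AB]. No tree wins $\emptyset$, so the resulting subtopos $\mathrm{Mod}_F$ is nondegenerate.

The natural numbers object has $(y\approx y)=Ey=(\{y\},\omega)$, and $(y\approx y')=(\emptyset,\omega)$ for $y\ne y'$. In any nondegenerate subtopos, a realized functional relation $G$ on $\mathbb N$ determines a sequence $\beta$, where $\beta(x)$ is the unique $y$ with $G(x,y)_-\ne\emptyset$. Projecting the realizer of totality gives a number $a$ with
$$a\cdot x\in j(E\beta(x))_-\quad\text{for all }x.\tag{3}$$

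In $\mathrm{Mod}_F$, the object $\mathbb N^{\mathbb N}$ is accordingly presented by sequences, with their codes as actual realizers and all potential codes as potential realizers. This is as in [KKKN, §§6.3–6.4]. Potential realizers of $G(x,y)$ can be transported to $G(x,\beta(x))$, because $G$ respects $\approx$ and $(y\approx y')_+=\omega$.

We interpret atomic arithmetical formulas by $(\omega,\omega)$ or $(\emptyset,\omega)$ according to their truth. By induction, a negative arithmetical formula with sequence parameters is realized in $\mathrm{Mod}_F$ by $0$ if it is true, and has no actual realizer otherwise.

## 5. Realizability

All predicates in the following principles are quantified internally.

### 5.1. The three hierarchies

For $1\le n\le\omega$, put
$$\begin{aligned}
\mathbf{LLPO}_n&:\quad\forall\beta\,\exists y\ (y\text{ is an $n$-solution of }\beta),\\
\mathbf{MP}^\vee_n&:\quad\forall\beta\,\big(\neg(\beta=\mathbf0)\to\exists y\ (y\text{ is an $n$-solution of }\beta)\big).
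\end{aligned}$$
At level $1$, these are $\mathbf{LPO}$ and $\mathbf{MP}$. At higher levels, marking the first report translates them into the usual formulations for binary sequences with at most one $1$.

For $2\le n\le\omega$, $\mathbf{WLEM}_n$ says that if the propositions $A_k$, $k<n$, are pairwise incompatible, then $\exists k<n\,\neg A_k$. We put $\mathbf{WLEM}_1=\mathbf{LEM}$. Each hierarchy weakens as its level increases.

**Lemma 5.1.** *The principles $\mathbf{LLPO}_n$, $\mathbf{MP}^\vee_n$ and, for $n\ge2$, $\mathbf{WLEM}_n$ hold in $\mathrm{Mod}_F$ exactly when the corresponding problems of Definition 2.4 are solvable.*

*Proof.* Being an $n$-solution is a negative formula, and so is $\neg(\beta=\mathbf0)$. For the first two principles, we pass between realizers and solutions by supplying or discarding the realizer $0$.

For the third, apply a realizer to the families $A_k=(k\approx i)$, $i<n$. These have common realizers of all the hypotheses, so we obtain one tree that wins every $n\setminus\{i\}$. Conversely, if the premise is realized, at most one $A_i$ has an actual realizer. Relabelling a solution by $k\mapsto\langle k,0\rangle$ then realizes the conclusion. ∎

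**Lemma 5.2.** *Every profile satisfies $(*)$.*

*Proof.* The horizontal arrows in the figure give $m\le l\le w$. It remains to show that $\mathbf{WLEM}_{n+1}+\mathbf{MP}^\vee_n$ implies $\mathbf{LLPO}_n$ for $1\le n<\omega$. This is the internal form of a reduction in [KKKN, §4.5].

For $n\ge2$, apply $\mathbf{WLEM}_{n+1}$ to "$\beta=\mathbf0$" and the statements "$\beta$ reports $k$", $k<n$. We obtain either a solution or the premise of $\mathbf{MP}^\vee_n$. For $n=1$, use "$\beta=\mathbf0$" and "$\beta$ makes a report". ∎

### 5.2. Dependent choice

$\mathbf{DC}$ is the following assertion, for every object $X$. If $x_0\in S\subseteq X$ and $\forall x\in S\,\exists y\in S\,R(x,y)$, then there is a sequence in $S$ that starts at $x_0$ and has consecutive terms related by $R$. It implies $\mathbf{AC}_{\mathbb N,\mathbb N}$.

**Theorem 5.3.** *If $F$ is single-valued, or is the loop oracle of a saturated memory, then $\mathrm{Mod}_F$ satisfies $\mathbf{DC}$.*

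*Proof.* Put $D(x)=(x\approx x)\times S(x)$. We are given potential realizers $a_0$ of $D(x_0)$ and $r$ of
$$\bigcap_x\Big(D(x)\to j_F\bigcup_y D(y)\times R(x,y)\Big).$$

*Records.* We define finite lists $s$, coded by nonzero numbers, and points $x_s\in X$. The list $\langle a_0\rangle$ is a record with point $x_0$. Suppose $s$ is a record whose last $D$-realizer is $a$, and $\langle a',b'\rangle$ is a label of $r\cdot a$. Then $s'=s^\frown\langle a',b'\rangle$ is a record. Choose $x_{s'}$ so that this label potentially realizes $D(x_{s'})\times R(x_s,x_{s'})$, and actually realizes it if possible. Call a record actual if all its entries are actual realizers for the chosen points.

Consider the process that repeatedly extends a record in this way. We compute trees $t_i$ labelled by records. If $a_0$ and $r$ are actual, we want a chain of actual records $s_0\subset s_1\subset\cdots$, each extending the last by one step, such that $t_i$ wins $\{s_i\}$.

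- If $F$ is single-valued, let $t_i$ run the first $i$ steps. An actual subtree is a single branch, so choosing a winning branch at each step gives the chain.
- If $F$ is a loop oracle, first ask the loop of the process. After the answer $p$, use the trees $t_i^p$. Lemma 3.4 gives the chain for every correct $p$.

*The graph.* Define
$$G(i,x)_+=\{0\}\cup\{s:x_s=x\},\qquad
G(i,x)_-=\begin{cases}\{s_i\}&\text{if }x=x_{s_i},\\ \emptyset&\text{otherwise.}\end{cases}$$
If the data are merely potential or $p$ is incorrect, put $G(i,x)_-=\emptyset$. In that case only potential realizers are required.

*Verification.* The following realizers do not depend on the choice of the points $x_s$.

- $\forall i\,\exists x\,G(i,x)$ is realized by $i\mapsto t_i$. The required realizer of $x\approx x$ is read from the record.
- $G(0,x_0)$ is realized by $\langle a_0\rangle$.
- For $G(i,x)\wedge G(i,y)\to x\approx y$, compare the inputs. If they are the same nonzero number, then $x=y$, and we return the equality realizer in that record. Otherwise return $0$.
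- For $G(i,x)\wedge G(i+1,y)\to R(x,y)$, test whether the inputs are nonzero and the second extends the first by one step. If so, return its last $R$-realizer. Otherwise return $0$.
- $G(i,x)\wedge i\approx i'\to G(i',x)$ is realized by the first projection, since $G(i,x)_+$ does not depend on $i$.

Each maps potential inputs to potential outputs, and actual inputs to actual outputs. Hence $Ei\wedge\exists x'\,(G(i,x')\wedge x'\approx x)$ is a functional relation defining the required sequence. Its values lie in $S$, again by reading the records. ∎

*Remark.* It matters that potential realizers of $G$ may refer to several points. The argument against projectivity of $\mathbb N$ in the related Herbrand topos [vdB, §6] reads a choice from the first of several candidates. For our relation that candidate need not be actual, so the argument does not apply.

### 5.3. Failure of countable choice

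**Theorem 5.4.** *Every subtopos of $\mathrm{Mod}$ that satisfies $\mathbf{AC}_{\mathbb N,\mathbb N}+\mathbf{WLEM}_\omega$ satisfies $\mathbf{WLEM}_2$.*

*Proof.* Let $j$ be its modality, which we may assume nondegenerate. For any $z\in\omega^\omega$, define a subobject $A_z$ of $\mathbb N^2$ as follows. Put $A_z(x,y)=Ex\times Ey$ if $y=z(x)$, and $A_z(x,y)=(\emptyset,\omega)$ otherwise.

For fixed $x$, these propositions are pairwise incompatible. So $\forall x\,\exists y\,\neg A_z(x,y)$ holds. Choice gives a sequence $\beta_z$ with $\beta_z(x)\ne z(x)$ for all $x$, and a number satisfying (3) for $\beta_z$.

There are uncountably many sequences $\beta_z$. Indeed, if $\beta^0,\beta^1,\dots$ listed them, then $z(x)=\beta^x(x)$ would give a contradiction. Two different sequences therefore share a number in (3). This yields
$$t\in j(Ey)_-\cap j(Ey')_-\quad\text{for some }y\ne y'.$$

Let $h$ send $y$ to $\langle0,0\rangle$ and every other number to $\langle1,0\rangle$. If $A_-=\emptyset$, then $h$ realizes $Ey\to\neg A\vee\neg\neg A$. Otherwise it realizes $Ey'\to\neg A\vee\neg\neg A$. Applying the monotonicity realizer of $j$ to $h$ and $t$ gives one realizer of $j(\neg A\vee\neg\neg A)$ for all $A$. ∎

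### 5.4. $\mathbf{CT}_0$ and its variants

$\mathbf{CT}_0$ is the principle
$$\forall x\exists y\,A(x,y)\to\exists e\forall x\,\big(\varphi_e(x){\downarrow}\wedge A(x,\varphi_e(x))\big).$$
For $\mathbf{wCT}_0$, insert $\neg\neg$ after $\forall x$ in the conclusion. For $\mathbf{CT}_0^{\rm maj}$, replace $A(x,\varphi_e(x))$ by $\exists y\le\varphi_e(x)\,A(x,y)$. The variants marked $!$ assume uniqueness in the premise.

Under $\mathbf{AC}_{\mathbb N,\mathbb N}$, it suffices to consider $A(x,y)\equiv(\beta(x)=y)$. In particular, the variants marked $!$ are then equivalent to the unmarked ones.

**Lemma 5.5.** *The following hold intuitionistically.*

1. *$\mathbf{wCT}_0$ refutes $\mathbf{LLPO}_\omega$.*
2. *$\mathbf{CT}_0^{\rm maj}$ refutes $\mathbf{LPO}$.*
3. *$\mathbf{CT}_0+\mathbf{MP}^\vee_\omega$ implies $\mathbf{MP}$.*

The first two items are standard. The third, with level $2$ in place of $\omega$, follows from Ishihara's work [Ish].

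*Proof.* (1) Apply $\mathbf{LLPO}_\omega$ to a sequence that reports $\varphi_x(x)$ when this computation halts. We get $\forall x\exists y\,\neg(\varphi_x(x){\downarrow}=y)$. An index $e$ given by $\mathbf{wCT}_0$ yields a contradiction at $x=e$.

(2) By $\mathbf{LPO}$, the function $\varphi_x(x)+1$ has a total extension. No total $\varphi_e$ majorizes it.

(3) Assume $\neg(\beta=\mathbf0)$. Put $\gamma_x(s)=1$ if $\beta(s)\ne0$. Otherwise, put $\gamma_x(s)=\varphi_x(x)+1$ if this computation halts within $s$ steps, and $\gamma_x(s)=0$ if it does not. Then $\neg(\gamma_x=\mathbf0)$ for every $x$.

The two principles give a total $\varphi_e$ such that $\gamma_x$ never reports $\varphi_e(x)$. Let $s$ be the halting time of $\varphi_e(e)$. If $\beta$ vanished on $[0,s]$, then $\gamma_e$ would report $\varphi_e(e)$. A bounded search therefore finds a nonzero value of $\beta$. ∎

**Lemma 5.6.**

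1. *If $F$ is single-valued and each $P_q$ is a finite set computed from $q$, then $\mathrm{Mod}_F$ satisfies $\mathbf{CT}_0^{\rm maj}$.*
2. *The subtopos from Theorem 3.6 satisfies $\mathbf{CT}_0^{\rm maj}$.*
3. *The subtopos from Theorem 3.7 satisfies $\mathbf{wCT}_0+\mathbf{CT}_0^{\rm maj}$.*

*Proof.* By Theorem 5.3, it suffices to treat a sequence $\beta$ with code $a$.

(1) For any potential code $a$, the tree $a\cdot x$ is finite and can be computed completely. Its largest label is a total computable function of $x$, which majorizes $\beta$ when $a$ is actual. The halting times of this function are also total computable.

(2) Obtain $e$ by (L1), and ask $\mathsf B(e)$ for an index $d$. To realize $\varphi_d(x){\downarrow}$, ask an $\mathsf S$-query for its halting time. These trees are defined for all potential inputs.

(3) By (L1) and equation (2), we obtain an ordinary index of $\beta$. The remaining part of $\mathbf{wCT}_0$ is equivalent to a true negative formula.

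For the bound, prune the trees $t_{x+1}^p$ of (L1) by allowing only answers $\le c$ to a read in column $c$. The resulting trees are finite and computable, for every potential code $a$ and every $p$. When $a$ is actual and $p$ is correct, they retain the branch that computes $\beta(x)$. Now argue as in item (1). ∎

### 5.5. Independence of premise

$\mathbf{IP}$ is the principle $(\neg D\to\exists y\,A(y))\to\exists y\,(\neg D\to A(y))$, where $y$ ranges over $\mathbb N$.

**Lemma 5.7.** *$\mathbf{IP}$ implies $m=l$. If $F$ is total, then $\mathrm{Mod}_F$ satisfies $\mathbf{IP}$.*

*Proof.* From $\mathbf{IP}+\mathbf{MP}^\vee_n$, we obtain a number $y$ that is an $n$-solution if $\neg(\beta=\mathbf0)$. If $n\ge2$ and $y\ge n$, replace $y$ by $0$. Any report implies $\neg(\beta=\mathbf0)$, so $y$ is an $n$-solution outright. Hence $l\le m$.

The second assertion follows the argument of [KKKN, §7.7]. Let $a$ realize the premise, and let $\rho$ realize $A(y)\wedge y\approx y'\to A(y')$. Relabel the tree $a\cdot0$ by
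$$\langle y,u\rangle\mapsto\langle y,\lambda z.\,\rho\cdot\langle u,y\rangle\rangle.$$
The second component potentially realizes $\neg D\to A(y)$. If $\neg D$ is realizable, the original winning subtree still wins. Otherwise every new label is actual, and totality supplies an actual subtree. ∎

### 5.6. Proof of Main Theorem

*Proof of Theorem 1.1.* The necessary conditions follow from Lemma 5.2, Theorem 5.4, and Lemmas 5.5 and 5.7. We construct a model for each triple satisfying $(*)$. Profiles are read off using Lemma 5.1. Whenever $w\in\{2,\infty\}$, the model satisfies $\mathbf{DC}$ by Theorem 5.3.

*The profile $(1,1,1)$.* Take the double negation subtopos, which is $\mathrm{Set}$.

*The profile $(2,2,2)$.* Use one query, with $P_q=2$ and $\mathcal F_q=\{\{0\},\{1\}\}$. This is the oracle $\mathsf C_{1/2}$ of [KKKN]; compare also [vdB]. It solves $\mathsf{WLEM}_2$. Lemmas 5.6 and 5.7 give $\mathbf{CT}_0^{\rm maj}$ and $\mathbf{IP}$. Thus $l\ne1$ and $m=l$, which determines the profile.

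*The profile $(2,1,1)$.* Use one query, with $P_q=\omega$ and all singletons in $\mathcal F_q$. This is $\mathsf C_{1/\omega}$. It is total, and solves $\mathsf{WLEM}_2$ and $\mathsf{LLPO}_1$.

As suggested in [KKKN, §7.3], $\mathbf{LEM}$ fails. Indeed, put $A_k=(\{k\},\{0,k\})$. Applying a uniform realizer of $\neg\neg A\to A$ to $0$ would give a tree in $j_F(A_1)_-\cap j_F(A_2)_+$. It would have a label $1$, although all its labels lie in $\{0,2\}$.

*The profile $(\infty,\infty,\infty)$.* Use the empty oracle. Every potential code gives a total computable sequence, so $\mathbf{CT}_0$ holds. Lemmas 5.5 and 5.7 give $\mathbf{IP}$ and the profile.

*The profile $(\infty,\infty,1)$.* Let $Q=P_q=\omega$, and answer $q$ by $q\cdot0$ when this is defined. A code of a sequence yields an ordinary index by simulation. The oracle supplies halting times and performs unbounded search. So $\mathbf{CT}_0+\mathbf{MP}$ holds, and Lemma 5.5 gives $l=w=\infty$.

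*The profiles $(\infty,\infty,m)$ with $2\le m\le\omega$.* Use Theorem 3.7 and Lemma 5.6(3). Again Lemma 5.5 gives $l=w=\infty$.

*The profiles $(\infty,l,1)$ with $2\le l\le\omega$.* Use Theorem 3.6 and Lemma 5.6(2). Observation 2.5 gives $w=\infty$.

*All remaining profiles.* Here $w\ge3$ and $l\le\omega$, so Theorem 3.2 applies. If $w=\infty$, then either $m\ge2$ or $m=l=1$. Lemma 5.6(1) gives $\mathbf{CT}_0^{\rm maj}$ in the first case, and Lemma 5.7 gives $\mathbf{IP}$ whenever $m=l$. ∎

The model of profile $(2,1,1)$ also answers Questions 1 and 2 of [KKKN, §8].

**Corollary 5.8.** *The subtoposes of $\mathrm{Mod}$ given by $\Sigma_1\text{-}\mathsf C_{1/\omega}$ and by $\Sigma_1\text{-}\mathsf C_{1/\omega}+\Pi_1\text{-}\mathsf C_{\ge1/2}$ are not equivalent to any subtopos of the effective topos. In particular, neither is equivalent to the effective topos or to the Lifschitz topos.*

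*Proof.* In a tree for either oracle, replace each query by the query $\mathsf C_{1/\omega}$. Treat answers outside the original, decidable potential codomain as $0$. This preserves the set of labels and preserves winning. So both toposes contain the model of profile $(2,1,1)$ as a subtopos.

A nondegenerate modality on the effective topos that validates $\mathbf{WLEM}_2$ has $j\{0\}\cap j\{1\}\ne\emptyset$. Such a modality is double negation [Hyl, §16; LvO]. Hence no subtopos of the effective topos has profile $(2,1,1)$. Finally, the Lifschitz topos is a subtopos of the effective topos [vO96]. ∎

## 6. Future Works

Theorem 5.4 uses the countability of the set of realizers. It leaves open which forms of Church's thesis can accompany $\mathbf{DC}+\mathbf{WLEM}_{n+1}+\neg\mathbf{WLEM}_n$ in realizability over an uncountable combinatory algebra.

We have classified the variants of Church's thesis only in the presence of choice. Without it, the models of [KKKN] show that $\mathbf{CT}_0!$ can hold where $\mathbf{CT}_0$ cannot. It remains to find the corresponding table for all profiles in Theorem 1.1(1).
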